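\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\title{Random walk holes at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the holes of area at least $A$ left by $n$ steps of the planar simple random walk, in the whole range $1\le A\ll n$. Their number is equivalent to $c(A)\,n/(A\log^2(n/A))$, with $c(A)\to\pi$. In particular, the exponent $5/3$ that Mandelbrot observed for small holes governs no asymptotic regime. We also identify the fluctuations: at every scale they are given by the renormalized self-intersection local time of Brownian motion.
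\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

Let $S$ be a simple random walk on $\Z^2$, and let $\Gamma_n\subset\R^2$ be the union of the edges it traverses in its first $n$ steps. There are two natural notions of hole. A \emph{planar hole} is a bounded component of $\R^2\setminus\Gamma_n$. A \emph{lattice hole} is a finite nearest-neighbour component of $\Z^2\setminus\{S_0,\dots,S_n\}$, and its area is its cardinality. We fix one of the two notions and write $H_n(A)$ for the number of holes of area at least $A$. Here $A$ is a positive integer. For planar holes we take $A\geq2$, because a hole made of one face cannot be destroyed by the walk and so behaves differently.

The corresponding question for a standard planar Brownian motion $W$ goes back to Mandelbrot. Let $\cN(\eps)$ be the number of bounded components of $\R^2\setminus W[0,1]$ with area greater than $\eps$. Improving a result of Mountford \cite{Mou}, Le Gall \cite{LG91} proved that
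\begin{equation}\label{eq:LG}
\eps\log^2(\eps)\,\cN(\eps)\underset{\eps\to0}\longrightarrow2\pi\qquad\text{almost surely.}
\end{equation}
Bene\v s \cite{Ben} obtained the analogue for the large holes of the walk. In our normalization, he found $\delta_0>0$ such that $H_n(A)$ is equivalent in probability to $\pi n/(A\log^2(n/A))$ when $A=n^{1-\delta}$ and $0<\delta\le\delta_0$. His proof couples the walk with a Brownian motion, and the coupling loses track of smaller holes.

For the smaller holes, a different law had been proposed. In terms of the linear size $\sqrt A$, the results above exhibit the exponent $2$, whereas Mandelbrot observed the exponent $5/3$ for small holes (see the account in \cite{Ben}). The question is discussed but not resolved in \cite{Ben}, and we know of no later progress on it. Our main result settles it.

\begin{theorem}\label{th:mean}
There are constants $c(A)\in(0,\infty)$, with $c(A)\to\pi$ as $A\to\infty$, such that
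\[
\frac{A\log^2(n/A)}{n}\,H_n(A)-c(A)\longrightarrow0\quad\text{in }L^2\quad\text{as }n/A\to\infty,
\]
uniformly in $A$.
\end{theorem}

Thus the formula of Bene\v s holds whenever $A\to\infty$ and $n/A\to\infty$, however slowly. When $A$ stays bounded, only the constant changes.

The next order can also be described. Let $\gamma$ be the renormalized self-intersection local time of $W$, which is formally the centred version of $\iint_{0\le s<t\le1}\delta(W_s-W_t)\,ds\,dt$. Its definition is recalled in Section \ref{sec:fluct}.

\begin{theorem}\label{th:fluct}
Along any sequence of pairs $(n,A)$ such that $n/A\to\infty$,
\[
\log(n/A)\Big(\frac{H_n(A)}{\E H_n(A)}-1\Big)\longrightarrow-4\pi\gamma\quad\text{in distribution.}
\]
\end{theorem}

To our knowledge, this is new even for Brownian motion.

\begin{corollary}\label{cor:BM}
As $\eps\to0$, $\log(1/\eps)\big(\cN(\eps)/\E\cN(\eps)-1\big)\to-4\pi\gamma$ in probability.
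\end{corollary}

We borrow the plan of the proof from Sauzedde's study of the points around which a Brownian path winds many times \cite{Sau}. His idea is that a large winding is nearly always the work of one short piece of the path. The area of the set of such points is then close to a sum of independent terms, one for each piece. The error comes from points shared by several pieces, and is controlled by bounds on multi-point functions. A previously known first order result is used to identify a constant.

A small hole is also the work of one short piece. However, the rest of the path can destroy it, and the interaction between two pieces is smaller than the main term by only one logarithm. This has two consequences. No logarithm may be lost in the two-point bounds, and the interaction must be computed, both for the mean and for the fluctuations. The way in which the interactions add up to $\gamma$ is that of Le Gall's theorem on the range of the walk \cite{LG86}.

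Section \ref{sec:def} rewrites $H_n(A)$ as a sum of local weights and states the intermediate results. The two-point bounds are proved in Section \ref{sec:prelim}, and they are applied to the variance and to the mean in Section \ref{sec:L2}. Theorem \ref{th:mean} is completed in Section \ref{sec:const}. Theorem \ref{th:fluct} and its corollary are proved in Section \ref{sec:fluct}. In Section \ref{sec:bdry}, the same proofs give the fluctuations of the boundary of the range. We end with some remarks on what remains open.

\section{First definitions and intermediate results}\label{sec:def}

\subsection{Holes as a sum of weights}
We write $B(z,r)$ for a closed disc and $\|\cdot\|_2$ for the $L^2(\P)$ norm. The notation $a\lesssim b$ means $a\le Cb$ with $C$ universal; a subscript indicates a parameter on which $C$ may depend. We put $\ell(x)=1+\log_+x$, so that $\ell(xy)\le\ell(x)\ell(y)$. We always assume $n\ge A$, and we set
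\[
N=n/A,\qquad L=\ell(N).
\]

Let $\Lambda=\Z^2$ for lattice holes, and let $\Lambda$ be the set of midpoints of edges for planar holes. Let $\Gamma$ be the trace of a finite nearest-neighbour path. For $z\in\Lambda\setminus\Gamma$, let $U(z)$ be the component of $z$ in the chosen sense, and let $|U(z)|$ be its area. We define
\[
d(z)=\operatorname{dist}(z,\Gamma),\qquad D(z)=\max\Big(d(z),\sup_{y\in U(z)}|y-z|\Big),\qquad
\xi(z)=\frac{\one\{A\le|U(z)|<\infty\}}{\#(U(z)\cap\Lambda)}.
\]
For $z\in\Gamma$, all three quantities are $0$. Note that $d(z)\geq1/2$ unless $d(z)=0$. If $\Gamma$ contains a circuit that surrounds $z$ and stays at distance less than $R$ from it, then $D(z)<R$.

The number of holes of $\Gamma$ with area at least $A$ is $H(\Gamma)=\sum_{z\in\Lambda}\xi(z)$. The weight $\xi$ is covariant under translations of $\Z^2$ and has the following properties.
\begin{itemize}
\item[(P1)] $0\le\xi\lesssim w$, where $w=\one\{d>0,\ D\ge\sqrt A/6\}/\max(A,d^2)$.
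\item[(P2)] If $\Gamma$ and $\Gamma'$ agree in $B(z,5D_\Gamma(z))$, they have the same $d(z)$, $D(z)$ and $\xi(z)$.
\item[(P3)] If $\xi(z)\ne0$, then $z$ is within distance $2\diam\Gamma$ of every point of $\Gamma$.
\end{itemize}
Indeed, $d^2\lesssim|U|\le\pi(D+1)^2\le36D^2$, and a hole counted by $H$ contains at least $|U|/2$ points of $\Lambda$. This gives (P1). Property (P2) is immediate, and (P3) holds because holes lie in the bounding box of $\Gamma$. In particular $H(\Gamma)\lesssim(\diam\Gamma)^2/A$.

\subsection{Strategy of the proof}
We first cut the walk into two halves and bound their interaction. Iterating gives the following estimate.

\begin{proposition}\label{prop:var}
For all $n\ge A$, we have $\E H_n(A)\lesssim N/L^2$ and $\Var H_n(A)\lesssim N^2/L^6$.
\end{proposition}

We then cut the walk into many pieces of length $MA$. A hole of one piece survives the past and the future with probability about $(\log M/L)^2$. This makes the normalized mean
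\[
h(n,A)=\frac{L^2}{N}\,\E H_n(A)
\]
almost independent of $n$.

\begin{proposition}\label{prop:transfer}
For every $\eps>0$ there is $M_0$ with the following property. For each integer $M\geq M_0$, there is $N_0$ such that $|h(n,A)-h(MA,A)|\le\eps$ for all $A$ and all $n\ge N_0A$.
\end{proposition}

In a walk of length $MA$ with $M$ fixed, holes of area $A$ are macroscopic. Donsker's theorem and \eqref{eq:LG} will therefore suffice to find the limit of $c(A)$, and no quantitative coupling is needed.

\section{Preliminary lemmas}\label{sec:prelim}

We use the following classical facts, for which we refer to \cite{LL}. We have $\P(S_t=y)\lesssim1/t$. The variable $\diam\Gamma_t/\sqrt t$ has Gaussian tails. The walk stays for $t$ steps in a disc of radius $R\geq1$ with probability $\lesssim e^{-ct/R^2}$.

Each dyadic annulus around $z$ gives a uniformly positive chance of tracing a circuit. Hence there is $\eta_0\in(0,1/2)$ such that, if $|x-z|\le\rho\le R$ and $\rho\ge1/4$,
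\begin{equation}\label{eq:circuit}
\P_x\big(S\text{ leaves }B(z,R)\text{ before tracing a circuit around }z\big)\lesssim(\rho/R)^{\eta_0}.
\end{equation}

Finally, for $z\in\Lambda$, let $q_t(z,r)$ be the probability that the trace of $t$ steps from the origin avoids $B(z,r)$. Then
\begin{align}
q_t(z,r)&\lesssim\frac{\ell(|z|/r)}{\ell(t/r^2)}&&\text{for }r\geq1/4,\label{eq:esc}\\
q_t(z,r)&=\frac{2\log_+(|z|/r)+O(1)}{\log(t/r^2)}&&\text{for }r\ge10,\ |z|\le\lambda r,\ t\geq t_0(\lambda)r^2,\label{eq:esc2}
\end{align}
where the $O(1)$ does not depend on $\lambda$. For $r\ge10$, both estimates follow from the gambler's ruin estimate for an annulus \cite[Proposition 6.4.1]{LL}, applied with outer radius $\sqrt t\,\ell(t/r^2)^{\pm1}$. For $r<10$, the bound \eqref{eq:esc} follows from the case $r=10$, since each visit to $B(z,10)$ gives a positive chance of passing through $z$.

The first lemma concerns a stretch of walk made of three consecutive parts: a \emph{first arm} of $t_-$ steps, a \emph{core}, and a \emph{second arm} of $t_+$ steps.

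\begin{sublemma}\label{sub:arms}
Let $r\ge1/4$ and $\lambda\ge1$, and suppose that the core has at most $\lambda r^2$ steps. Let $\Phi(z)$ be the indicator that the core meets $B(z,\lambda r)$ and that both arms avoid $B(z,r)$. Then
\[
\E\sum_{z\in\Lambda}\Phi(z)\lesssim_\lambda\frac{r^2}{\ell(t_-/r^2)\,\ell(t_+/r^2)}.
\]
Suppose that $r\le R\le\lambda t_+/r$, and require in addition that the second arm contain no circuit around $z$ at distance less than $R$ from $z$. Then the bound gains a factor $(r/R)^\eta$, where $\eta=\eta_0/8$.
\end{sublemma}

\begin{proof}
Condition on the core, let $\Delta$ be its diameter, and put $\rho=\lambda r+\Delta$. Only $O(\rho^2)$ points $z$ contribute, and both ends of the core are within distance $\rho$ of each of them. The reversed first arm and the second arm are independent walks. All moments of $\rho/r$ are bounded in terms of $\lambda$, so \eqref{eq:esc} gives the first assertion.

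For the second one, put $u=t_+/r^2$ and $R'=\min(R,ru^{1/4})$. We may assume $u\geq1$. We claim that the second arm satisfies both conditions with probability
\[
\lesssim(\rho/r)^2\,(r/R')^{\eta_0/2}/\ell(u).
\]
If $R'\le8\rho$, this follows from \eqref{eq:esc}. Otherwise, stop the arm when it leaves $B(z,R'/2)$. This takes more than $t_+/2$ steps with probability $\lesssim e^{-c\sqrt u}$. By \eqref{eq:circuit}, it happens without a circuit with probability $\lesssim(\rho/R')^{\eta_0}$. By \eqref{eq:esc}, the next $\lfloor t_+/2\rfloor$ steps then avoid $B(z,r)$ with probability $\lesssim\ell(R'/r)/\ell(u)$. This proves the claim. Since $R\le\lambda ru$, we have $r/R'\lesssim_\lambda(r/R)^{1/4}$, and the assertion follows.
\end{proof}

For a nonnegative random field $X$ on $\Lambda$, we set
\[
[X]_p=\Big(\sum_{z,z'\in\Lambda}\E[X(z)X(z')]^p\Big)^{1/2p}.
\]
Thus $[X]_1=\|\sum_zX(z)\|_2$, and $[X]_2$ is the Schatten $4$-norm of the operator $f\mapsto\sum_zf(z)X(z)$ from $\ell^2(\Lambda)$ to $L^2(\P)$. Both satisfy the triangle inequality. If $X$ and $X'$ are independent, the Cauchy--Schwarz inequality gives
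\begin{equation}\label{eq:CS}
\Big\|\sum_zX(z)X'(z)\Big\|_2\le[X]_2\,[X']_2.
\end{equation}

In the rest of this section, $\Gamma$ is the trace of a walk from the origin whose length lies between $n/3$ and $n$. We put
\[
X_{r,R}=\one\{r<d\le2r,\ D\ge R\},\qquad Y_r=\one\{d\le r\}.
\]

\begin{lemma}\label{le:two}
For $p\in\{1,2,3\}$ and $1/4\le r\le R\le12\sqrt n$,
\[
[X_{r,R}]_p\lesssim\frac{n^{1/p}\,(r/R)^\eta}{\ell(n/r^2)^2},\qquad[Y_r]_p\lesssim\frac{n^{1/p}}{\ell(n/r^2)}.
\]
\end{lemma}

\begin{proof}
Divide the walk into $k$ blocks of $\lceil r^2\rceil$ steps, the last one being possibly shorter. Then $k\asymp n/r^2$ and $R/r\lesssim\sqrt k$. Let $u=\lceil\sqrt k\rceil$. For $i\le j$, let $F_{ij}(z,z')$ be the probability that $X_{r,R}(z)=X_{r,R}(z')=1$, that block $i$ meets $B(z,2r)$, and that block $j$ meets $B(z',2r)$. Then
\[
[X_{r,R}]_p^2\le2\sum_{i\le j}\|F_{ij}\|_{\ell^p},\qquad\|F_{ij}\|_{\ell^p}\le\|F_{ij}\|_{\ell^1}^{1/p}\|F_{ij}\|_{\ell^\infty}^{1-1/p}.
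\]
Call $(i,j)$ \emph{regular} if $i>3u$, $j-i>5u$ and $j<k-u$.

For any pair, we can keep only the two meeting events. From any starting point, block $i$ meets a given disc of radius $2r$ with probability $\lesssim1/i$. Hence $\|F_{ij}\|_{\ell^\infty}\lesssim1/(i(j-i+1))$. Also $\|F_{ij}\|_{\ell^1}\lesssim r^4$. The pairs that are not regular therefore contribute
\begin{equation}\label{eq:irreg}
\lesssim r^{4/p}\big((uk)^{1/p}+uk^{2/p-1}\big)\lesssim n^{2/p}k^{-1/6}.
\end{equation}

For a regular pair, take blocks $i$ and $j$ as cores, and give each of them two arms of $u$ blocks. Let $\Phi_i,\Phi_j$ be the indicators of Sublemma \ref{sub:arms}, including the circuit condition, for a large universal $\lambda$. Then $F_{ij}(z,z')\le\E[\Phi_i(z)\Phi_j(z')]$. The two stretches are disjoint, so
\[
\|F_{ij}\|_{\ell^1}\lesssim\Psi^2,\qquad\text{where }\Psi=r^2(r/R)^\eta/\ell(k)^2.
\]
Before the first stretch there are $\gtrsim ir^2$ unconstrained steps, and between the two stretches there are $\gtrsim(j-i)r^2$. Condition on the increments inside the stretches, and apply $\P(S_t=y)\lesssim1/t$ to these two unconstrained parts. This gives
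\[
\|F_{ij}\|_{\ell^\infty}\lesssim\frac{\Psi^2}{r^4\,i\,(j-i)}.
\]
The regular pairs thus contribute
\[
\lesssim\Psi^2r^{4/p-4}k^{2/p}\lesssim n^{2/p}(r/R)^{2\eta}/\ell(k)^4.
\]
Since $\eta<1/16$ and $R/r\lesssim\sqrt k$, this also dominates \eqref{eq:irreg}.

For $Y_r$, let $i$ and $j$ be the \emph{first} blocks that meet $B(z,r)$ and $B(z',r)$. Their first arms avoid these discs. The same computation applies without second arms, with $\Psi=r^2/\ell(k)$.
\end{proof}

We now sum over scales. Let $\mathcal S$ be the set of pairs $(r,R)$ of powers of $2$ such that $1/4\le r\le R\le\sqrt n$ and $R>\sqrt A/12$. Put
\[
\omega(r,R)=\frac{(r/R)^\eta\,\ell(R/r)^5\,\ell(r^2/A)^5}{\max(A,r^2)},\qquad\theta=\eta/4.
\]
Summing geometric series separately over $r<\sqrt A$ and $r\ge\sqrt A$, we get, for $K\geq10$,
\begin{equation}\label{eq:omega}
\sum_{\mathcal S}\omega\lesssim\frac1A,\qquad
\sum_{\mathcal S}\omega\,\one\{r\le\sqrt A/K\text{ or }R\ge K\sqrt A/10\}\lesssim\frac{K^{-\theta}}A.
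\end{equation}
For the second bound, note that $R\ge K\sqrt A/10$ forces $r\ge\sqrt{KA}$ or $R/r\ge\sqrt K/10$.

We define the truncated weights
\[
w^\flat=w\one\{D\le\sqrt n\},\qquad\xi^\flat=\xi\one\{D\le\sqrt n\},\qquad\xi^K=\xi\one\{d>\sqrt A/K,\ D<K\sqrt A/5\},
\]
and we put $H^K=\sum_z\xi^K(z)$.

\begin{corollary}\label{cor:sums}
Let $\Delta$ be any nonnegative random variable with $\|(1+\Delta)^2\|_2\lesssim n$. Then
\begin{gather}
[w^\flat]_p\lesssim\frac{n^{1/p}}{AL^2}\quad(p=1,2),\label{eq:flat}\\
\Big\|\sum_{|z|\le2\Delta}(w-w^\flat)(z)\Big\|_2\lesssim N^{1-\theta},\label{eq:large}\\
\E[H-H^K]\lesssim K^{-\theta}N/L^2+N^{1-\theta}.\label{eq:trunc}
\end{gather}
\end{corollary}

\begin{proof}
Sorting the points according to $r<d\le2r$ and $R\le D<2R$, we have
\[
w^\flat\le\sum_{\mathcal S}X_{r,R}/\max(A,r^2).
\]
Moreover $1/\ell(n/r^2)\le\ell(r^2/A)/L$. So \eqref{eq:flat} follows from Lemma \ref{le:two} and \eqref{eq:omega}.

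For \eqref{eq:large}, put $r_*=(nA)^{1/4}$. The points with $d>r_*$ contribute $\lesssim(1+\Delta)^2/r_*^2$, which has norm $\lesssim N^{1/2}$. The other points contribute, in norm,
\[
\lesssim A^{-1}\sum_{r\le r_*}[X_{r,\sqrt n}]_1\lesssim N(r_*/\sqrt n)^\eta=N^{1-\theta},
\]
where $r$ runs over powers of $2$.

Finally, \eqref{eq:trunc} follows from the second half of \eqref{eq:omega} for the points with $D\le\sqrt n$, and from (P3) and \eqref{eq:large} for the others.
\end{proof}

\section{Asymptotics in $L^2$}\label{sec:L2}

\subsection{Decomposition into two pieces}
Cut the walk at a time $n_1\in[n/3,2n/3]$, move $S_{n_1}$ to the origin, and reverse the first part. Then $\Gamma_n$ becomes the union $\Gamma$ of two independent traces $\Gamma^1,\Gamma^2$ started at the origin. A subscript $i$ refers to $\Gamma^i$. We put $Y_i=\one\{d_i\le\sqrt A\}$ and
\[
I=H(\Gamma)-H(\Gamma^1)-H(\Gamma^2),\qquad J_{ij}=\sum_z\xi_i^\flat(z)Y_j(z)\quad(i\neq j).
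\]
The next lemma says that the main effect of one half on the other is to destroy holes.

\begin{lemma}\label{le:inter}
We have $\|J_{ij}\|_2\lesssim N/L^3$ and
\[
\Big\|\sum_z\big|\xi-\xi_1-\xi_2+\xi_1^\flat Y_2+\xi_2^\flat Y_1\big|(z)\Big\|_2\lesssim\frac N{L^4}.
\]
In particular, $\|I+J_{12}+J_{21}\|_2\lesssim N/L^4$ and $\big\|\sum_z|\xi-\xi_1-\xi_2|(z)\big\|_2\lesssim N/L^3$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:CS}, \eqref{eq:flat} and Lemma \ref{le:two}.

By (P3), only the points with $|z|\le2\diam\Gamma$ matter. By \eqref{eq:large}, we may therefore replace $\xi_i^\flat$ with $\xi_i$ and study
\[
\iota=(\xi-\xi_1+\xi_1Y_2)-\xi_2(1-Y_1).
\]
We claim that
\begin{equation}\label{eq:iota}
|\iota|\lesssim\sum_{i\ne j}w_i\,\one\{\min(d_i,\sqrt A)\le d_j\le6D_i\}.
\end{equation}
By symmetry, suppose that $d_1\le d_2$. If $d_1=0$, then $\iota=0$. Otherwise $d=d_1$ and $D\le D_1$, so the first bracket is $O(w_1)$. By (P2), it vanishes if $d_2>\max(5D_1,\sqrt A)$, and $\sqrt A\le6D_1$ whenever $w_1\neq0$. The second term is $O(w_2)$, and it vanishes unless $\sqrt A<d_1\le d_2\le D_2$. This proves \eqref{eq:iota}.

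Using \eqref{eq:large} again, we may replace $w_i$ with $w_i^\flat$ in \eqref{eq:iota}. The term $(i,j)$ is then at most
\[
\sum_{(r,R)\in\mathcal S}\ \sum_s\frac{X^i_{r,R}\,X^j_{s,s}}{\max(A,r^2)},
\]
where $s\geq1/4$ runs over the powers of $2$ between $\min(r,\sqrt A)/2$ and $12R$. Put $\beta=\ell(R/r)\,\ell(r^2/A)$. There are $O(\beta)$ values of $s$, and each satisfies $1/\ell(n/s^2)\lesssim\beta/L$. By \eqref{eq:CS} and Lemma \ref{le:two}, the sum over $z$ has norm $\lesssim nL^{-4}\sum_{\mathcal S}\omega$. We conclude with \eqref{eq:omega}.
\end{proof}

\subsection{Bound on the variance}
\begin{proof}[Proof of Proposition \ref{prop:var}]
The bound on the mean follows from \eqref{eq:flat} and \eqref{eq:large}.

For the variance, halve the time interval $k$ times, rounding to integers. Let $H_{k,j}$ be the number of holes of the $j$-th piece at level $k$. Let $I_{l,j}$ be the interaction between the two halves of the $j$-th piece at level $l$. Then
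\begin{equation}\label{eq:dyadic}
H_n(A)=\sum_{j\le2^k}H_{k,j}+\sum_{l<k}\sum_{j\le2^l}I_{l,j}.
\end{equation}
At any fixed level, the terms are independent. Choose $k$ such that $2^k\le N<2^{k+1}$. Then $\|H_{k,j}\|_2\lesssim1$ by (P3). By Lemma \ref{le:inter}, the standard deviation of $H_n(A)$ is
\[
\lesssim2^{k/2}+\sum_{l<k}2^{l/2}\frac{2^{-l}N}{\ell(2^{-l}N)^3}\lesssim\sqrt N+\frac N{L^3}\sum_{l\geq0}2^{-l/2}\ell(2^l)^3\lesssim\frac N{L^3}.\qedhere
\]
\end{proof}

\subsection{Change of scale for the mean}
\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Fix $K\ge10$, and let $h^K$ be defined as $h$, with $H^K$ in place of $H$. By \eqref{eq:trunc}, it suffices to prove the proposition for $h^K$. All estimates below are uniform in $A$, and $N$ is taken large in terms of $M$ and $K$.

Put $m=MA$, $\rho=K\sqrt A$ and $r=\max(\sqrt A/K,1/4)$. Cut the walk into \emph{pieces} of $m$ steps, the last one being possibly shorter, and let $\xi^K_b$ be the weight associated with the $b$-th piece. By (P2), $\xi^K(z)$ depends only on the trace inside $B(z,\rho)$. Hence
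\begin{equation}\label{eq:pieces}
H^K=\sum_b\sum_z\xi^K_b(z)\,\one\{\text{no other piece meets }B(z,\rho)\}+\mathcal E,
\end{equation}
where
\[
0\le\mathcal E\lesssim A^{-1}\,\#\{z:\ d(z)>r,\text{ and two different pieces meet }B(z,\rho)\}.
\]

\emph{Points shared by two pieces.} Cut each piece into blocks of $A$ steps. For $i<j$, let $E_{ij}$ be the expected number of points $z$ such that $d(z)>r$ and blocks $i$ and $j$ both meet $B(z,\rho)$. Put $v=j-i$. We claim that
\begin{equation}\label{eq:Eij}
E_{ij}\lesssim_K\frac{A}{v\,\ell(v)^2}\times
\begin{cases}L^{-2}&\text{if }i>2\sqrt N\text{ and }j<N-2\sqrt N,\\1&\text{otherwise.}\end{cases}
\end{equation}
For $v\ge8$, give block $i$ a second arm and block $j$ a first arm, each of $\lfloor v/4\rfloor$ blocks. In the first case of \eqref{eq:Eij}, give them also outer arms of $\lfloor\sqrt N\rfloor$ blocks. Apply Sublemma \ref{sub:arms}, with $\lambda=9K^2$, to both stretches. The $\gtrsim vA$ unconstrained steps between them give a factor $\lesssim1/(vA)$, and \eqref{eq:Eij} follows. For $v<8$, use the blocks $i,\dots,j$ as a single core.

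For a given $v$, there are $\lesssim N\min(1,v/M)$ pairs whose blocks lie in different pieces, and $\lesssim\sqrt N$ pairs in the second case of \eqref{eq:Eij}. Therefore
\begin{equation}\label{eq:err}
\E\,\mathcal E\lesssim_K\frac N{L^2}\sum_{v\geq1}\frac{\min(1,v/M)}{v\,\ell(v)^2}+\sqrt N\lesssim\frac{N}{L^2\log M}+\sqrt N.
\end{equation}

\emph{Survival of the holes of one piece.} The pieces within $n/L^3$ steps of either end of the walk contribute $\lesssim N/L^3+M$ to the mean of \eqref{eq:pieces}, which is negligible. For any other piece, the reversed past and the future are independent of its increments. Its expected contribution is thus
\[
G_b=\E\sum_z\xi^K(z)\,q_t(z,\rho)\,q_{t'}(z-S_m,\rho),
\]
where $\xi^K$ now refers to $\Gamma_m$, and $t,t'\in[n/L^3,n]$. In particular $\log(t/\rho^2)\sim L$ and $\log(t'/\rho^2)\sim L$.

Call $z$ \emph{typical} if $\diam\Gamma_m\le\sqrt m\log M$ and $z$ is at distance at least $\sqrt m/\log^2M$ from both $0$ and $S_m$. If $z$ is typical and $\xi^K(z)\neq0$, then (P3) and \eqref{eq:esc2} show that each of the two factors $q$ equals
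\[
\big(\log M+O(\log K+\log\log M)\big)/L.
\]
For the other points, \eqref{eq:esc} bounds each factor by $O(\ell(\diam\Gamma_m/\sqrt A)/L)$. There are $O(m/\log^4M)$ points too close to $0$ or $S_m$, and the diameter has Gaussian tails. Since $\xi^K\lesssim1/A$, we get
\[
\E\sum_{z\text{ not typical}}\xi^K(z)\Big(\ell(\diam\Gamma_m/\sqrt A)^2+\log^2M\Big)\lesssim\frac M{\log^2M}.
\]
We also know that $\E H^K(\Gamma_m)\lesssim M/\log^2M$. For $M$ large in terms of $K$, these estimates give
\[
L^2G_b=M\,h^K(m,A)+O\Big(M\,\frac{\log K+\log\log M}{\log M}\Big).
\]
There are $(1+o(1))N/M$ such pieces. Together with \eqref{eq:err}, this yields
\[
\limsup_{N\to\infty}\big|h^K(n,A)-h^K(MA,A)\big|\lesssim_K\frac{\log\log M}{\log M},
\]
uniformly in $A$, and the proposition follows.
\end{proof}

\section{Computation of the constant}\label{sec:const}

We need to know that macroscopic holes pass to the limit in Donsker's theorem. Statements of this kind appear in \cite{Ben} and \cite{BCL}. We give a short proof based on windings.

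\begin{lemma}\label{le:stable}
Fix $t>0$ and distinct points $y,y'\in\R^2\setminus\{0\}$. Almost surely, if $W[0,t]$ separates $y$ from $y'$, then so does every curve that is uniformly close enough to $W|_{[0,t]}$.
\end{lemma}

\begin{proof}
For a curve $g$ that avoids $y$ and $y'$, let $\vartheta_g$ be a continuous argument of $(g-y)/(g-y')$. By Eilenberg's criterion \cite{Eil}, a compact set avoiding $y$ and $y'$ separates them if and only if $x\mapsto(x-y)/(x-y')$ has no continuous logarithm on it. So $g$ separates them if and only if there are times $s<s'$ with $g(s)=g(s')$ and $\vartheta_g(s)\ne\vartheta_g(s')$.

Let $\tau$ be the first time at which the trace of $W$ separates $y$ from $y'$, and suppose that $\tau\le t$. Non-separation is an open condition, so $W[0,\tau]$ separates the two points. By minimality, there is $s<\tau$ with $W_s=W_\tau$ and $|\vartheta_W(s)-\vartheta_W(\tau)|\geq2\pi$. Almost surely $W_t\notin W[0,t)$, so $\tau<t$.

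Fix a smooth curve in $B(0,2)$ that starts at $0$, makes a full turn outside $B(0,3/2)$, and crosses itself transversally. By the strong Markov property, scaling and the zero-one law, there are arbitrarily small $\delta$ for which $W-W_\tau$, just after time $\tau$, closely follows the dilate of this curve by $\delta$. For such a $\delta$, every curve $g$ close enough to $W$ traces a circuit around $B(W_\tau,\delta)$, shortly after time $\tau$ and before leaving $B(W_\tau,3\delta)$.

If $\delta$ is small, the loop $W[s,\tau]$ leaves $B(W_\tau,4\delta)$. So $g$, followed from time $s$, crosses this circuit before it leaves $B(W_\tau,3\delta)$. At the crossing point, the two values of $\vartheta_g$ are close to $\vartheta_W(s)$ and $\vartheta_W(\tau)$. They are therefore different.
\end{proof}

\begin{lemma}\label{le:donsker}
Suppose that $n\to\infty$, that $2A/n\to\eps>0$, and that $(S_{nt}/\sqrt{n/2})_{t\le1}$ converges uniformly to $W$, almost surely. Then, almost surely,
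\[
\cN(\eps)\le\liminf H_n(A)\le\limsup H_n(A)\le\cN(\eps^-).
\]
\end{lemma}

\begin{proof}
Rescale space by $\sqrt{n/2}$. Let $a_n(y)$ be the area of the component of $y$; for lattice holes, use the lattice point nearest to $y$. Let $a(y)$ be the area of the component of $y$ in $\R^2\setminus W[0,1]$.

If two points lie in the same Brownian component, they are joined by a path at positive distance from $W[0,1]$. They are then in the same component for the walk, in both senses, when $n$ is large. By Lemma \ref{le:stable} and Fubini's theorem, almost every pair of points lying in different Brownian components is eventually separated by the walk.

The Brownian trace is Lebesgue negligible, and all holes stay in a bounded set. By dominated convergence, $a_n(y)\to a(y)$ for almost every $y$, and eventually $a_n(y)=\infty$ if $a(y)=\infty$. The lemma now follows from Fatou's lemma, applied in both directions to
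\[
H_n(A)=\int\frac{\one\{2A/n\le a_n(y)<\infty\}}{a_n(y)}\,dy.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mean}]
By Proposition \ref{prop:transfer}, $h(n,A)$ is a Cauchy sequence in $n$ for each $A$. Call $c(A)$ its limit. The same proposition shows that $h(n,A)-c(A)\to0$ as $N\to\infty$, uniformly in $A$. With Proposition \ref{prop:var}, this gives the convergence in $L^2$.

Fix $M$ and let $A\to\infty$. By Skorokhod's representation and Lemma \ref{le:donsker}, $H_{MA}(A)$ eventually lies between $\cN(2/M)$ and $\cN((2/M)^-)$. By \eqref{eq:LG}, both bounds are almost surely equivalent to $\pi M/\log^2M$ as $M\to\infty$. By Proposition \ref{prop:var}, $H_{MA}(A)$ differs from its mean by $O(M/\log^3M)$ in $L^2$, uniformly in $A$. Hence
\[
\lim_{M\to\infty}\limsup_{A\to\infty}|h(MA,A)-\pi|=0,
\]
and so $c(A)\to\pi$. Finally, $c(A)/A$ is nonincreasing, because $H_n(A)$ is. Therefore every $c(A)$ is positive.
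\end{proof}

\section{From $L^2$ estimates to the limit law}\label{sec:fluct}

For two independent planar Brownian motions, the intersection local time $\alpha$ is the $L^2$ limit of $\iint\delta_\eps(W^1_s-W^2_t)\,ds\,dt$, where $\delta_\eps$ is an approximate identity. Let $\alpha_{l,j}$ be the intersection local time of the two halves of $W$ restricted to the $j$-th dyadic interval of length $2^{-l}$. Then
\begin{equation}\label{eq:gamma}
\gamma=\sum_{l\ge0}\sum_{j\le2^l}\big(\alpha_{l,j}-\E\alpha_{l,j}\big),
\end{equation}
and the series converges in $L^2$; see \cite[Chapter VIII]{LG92}.

In this section $N\to\infty$, $\sigma=\sqrt{n/2}$ and $c=c(A)$. By Theorem \ref{th:mean}, $c$ is bounded away from $0$ and $\infty$. We assume that the walks are coupled with $W$ so that
\begin{equation}\label{eq:coupling}
\sup_{t\le1}|S_{nt}/\sigma-W_t|\to0\quad\text{in probability.}
\end{equation}
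Such a coupling exists by Donsker's theorem.

\subsection{The interaction of the two halves}
We use the notation of Lemma \ref{le:inter}, with $n_1=\lfloor n/2\rfloor$. After rescaling, $\Gamma^1$ and $\Gamma^2$ converge to independent Brownian motions of duration $1/2$. Let $m_1,m_2$ be their occupation measures, and let $\alpha=\alpha_{0,1}$ be their intersection local time.

Let $\kappa\in\{1,2\}$ be the density of $\Lambda$, and let $z(x)$ be the point of $\Lambda$ nearest to $\sigma x$. We define two independent random functions on $\R^2$ by
\[
\mu(x)=\frac{L^2}{cN}\,\kappa\sigma^2\,\xi_1^\flat(z(x)),\qquad\nu(x)=\frac L{2\pi}\,Y_2(z(x)).
\]
Then $\int\mu\nu=L^3J_{12}/(2\pi cN)$. Put $f_\mu(x,x')=\E[\mu(x)\mu(x')]$, and define $f_\nu$ likewise. By \eqref{eq:flat}, $f_\mu$ is bounded in $L^2(\R^4)$. By Lemma \ref{le:two}, $f_\nu$ is bounded in $L^1(\R^4)$ and in $L^3(\R^4)$.

\begin{lemma}\label{le:fields}
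The measures $\mu\,dx$ and $\nu\,dx$ converge vaguely in probability to $m_1$ and $m_2$. Moreover, $f_\nu$ converges in $L^2_{\mathrm{loc}}(\R^4)$ to the density $f\in L^2(\R^4)$ of $\E[m_2\otimes m_2]$.
\end{lemma}

\begin{proof}
\emph{The measure $\mu$.} Cut $\Gamma^1$ into $T=2^k$ pieces, with $k$ fixed. By Lemma \ref{le:inter} and \eqref{eq:large}, $\xi_1^\flat$ differs from the sum of the weights of the pieces by $O_T(N/L^3)$ in total mass, in $L^2$. By Theorem \ref{th:mean}, the total weight of each piece is equivalent in probability to $cN/(2TL^2)$. By (P3), this weight is carried by a small neighbourhood of the piece when $T$ is large. Letting $N\to\infty$ and then $T\to\infty$ gives the convergence of $\mu$.

\emph{Hitting probabilities.} Let $\tau_z$ be the first integer time at which the trace of the second walk has met $B(z,\sqrt A)$. Let $O_z(t)$ be the number of visits of that walk to this disc up to time $t$, divided by the number of lattice points in the disc. Let $p_s$ be the Brownian heat kernel. The local limit theorem gives
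\[
\E_yO_z(t)=\pi^{-1}\log(t/A)+O(1)\qquad\text{if }|y-z|\le\sqrt A+1\text{ and }t\ge A,
\]
and also $\E_0O_z(tn)\to2\int_0^tp_s(x)\,ds$ if $z/\sigma\to x\ne0$. By the Markov property at $\tau_z$, for any $\delta>0$,
\begin{equation}\label{eq:green}
(1-o(1))\,\E_0O_z(tn)\le\frac L\pi\,\P(\tau_z\le tn)\le(1+o(1))\,\E_0O_z((t+\delta)n),
\end{equation}
uniformly in $z$. It follows that
\begin{equation}\label{eq:hit}
\frac L{2\pi}\,\P(\tau_z\le tn)\longrightarrow\int_0^tp_s(x)\,ds\qquad\text{if }z/\sigma\to x\neq0.
\end{equation}
By monotonicity, this convergence is uniform for $t\le1$.

\emph{The function $f_\nu$.} Let $x,x'$ be distinct and nonzero. The walk meets the discs around $z(x)$ and $z(x')$ if and only if it meets one of them and later the other. Both orders occur only if there are three alternating visits, which has probability $O(L^{-3})$ by \eqref{eq:hit}. The Markov property and \eqref{eq:hit} thus give
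\[
f_\nu(x,x')\longrightarrow\iint_{0<s<t<1/2}\big(p_s(x)+p_s(x')\big)\,p_{t-s}(x-x')\,ds\,dt=f(x,x').
\]
The bounds in $L^1$ and $L^3$ show that $f\in L^2$ and that the convergence holds in $L^2_{\rm loc}$.

\emph{The measure $\nu$.} Cut $\Gamma^2$ into $T$ pieces, and define $\nu_b$ from the $b$-th piece, with the same normalization as $\nu$. Then $\nu\le\sum_b\nu_b$. Summing the upper bound in \eqref{eq:green} over $z$ gives $\E\int\nu_b\le1/(2T)+o(1)$. Lemma \ref{le:two} gives $\E(\int\nu_b)^2\lesssim T^{-2}$ for large $N$.

Let $g\ge0$ be continuous with compact support, and let $x_b$ be the rescaled starting point of the $b$-th piece. The sum $\sum_bg(x_b)\big(\int\nu_b-\E\int\nu_b\big)$ has orthogonal terms, so its variance is $O(1/T)$. Each $\nu_b$ is supported near $x_b$ when $T$ is large. Letting $N\to\infty$ and then $T\to\infty$, we obtain
\[
\Big(\int g\nu-\int g\,dm_2\Big)_+\to0
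\]
in probability, and hence in $L^1$, since these variables are bounded in $L^2$. On the other hand, \eqref{eq:hit} and Fatou's lemma give $\liminf\E\int g\nu\ge\E\int g\,dm_2$. So $\int g\nu\to\int g\,dm_2$ in $L^1$.
\end{proof}

\begin{proposition}\label{prop:alpha}
We have $\dfrac{L^3}{cN}\,I\to-4\pi\alpha$ in $L^1$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:inter} and symmetry, it suffices to show that $\int\mu\nu\to\alpha$ in probability. Let $\Omega$ be a large square centred at $0$. By (P3), it contains the support of $\mu$ with probability close to $1$. Divide $\Omega$ into squares $Q$ of side $\eps$, and let $\Pi$ be the operator that averages over these squares. By independence,
\[
\E\Big(\int_\Omega\mu\,(\nu-\Pi\nu)\Big)^2=\big\langle f_\mu,(1-\Pi)^{\otimes2}f_\nu\big\rangle_{L^2(\Omega^2)}\lesssim\big\|(1-\Pi)^{\otimes2}f_\nu\big\|_{L^2(\Omega^2)}.
\]
By Lemma \ref{le:fields}, the right-hand side tends to $0$ when $N\to\infty$ and then $\eps\to0$. The same lemma gives
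\[
\int_\Omega\mu\,\Pi\nu\longrightarrow\eps^{-2}\sum_Qm_1(Q)\,m_2(Q)\quad\text{in probability.}
\]
As $\eps\to0$, the last sum converges to $\alpha$ on the event that both Brownian paths stay inside $\Omega$. Indeed, let $\Pi'$ be convolution with $\delta_\eps$, and extend the grid to the whole plane. Then
\[
\E\langle m_1,(\Pi-\Pi')m_2\rangle^2=\langle f,(\Pi-\Pi')^{\otimes2}f\rangle,
\]
which tends to $0$ because $f\in L^2$.
\end{proof}

\subsection{Proofs of Theorem \ref{th:fluct} and Corollary \ref{cor:BM}}
\begin{proof}[Proof of Theorem \ref{th:fluct}]
Centre the identity \eqref{eq:dyadic}, with $k$ fixed, and multiply it by $L^3/(cN)$. By Proposition \ref{prop:var}, the first sum has $L^2$ norm $O(2^{-k/2})$ for large $N$. By Proposition \ref{prop:alpha} and Brownian scaling, the term of index $(l,j)$ in the second sum converges in $L^1$ to $-4\pi(\alpha_{l,j}-\E\alpha_{l,j})$.

Let $k\to\infty$, and use \eqref{eq:gamma} together with $\E H_n(A)\sim cN/L^2$. We obtain
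\begin{equation}\label{eq:strong}
\log(n/A)\Big(\frac{H_n(A)}{\E H_n(A)}-1\Big)\longrightarrow-4\pi\gamma\quad\text{in }L^1,
\end{equation}
under any coupling that satisfies \eqref{eq:coupling}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BM}]
Given $\eps>0$, choose $\eps'\in(\eps,2\eps)$ such that $\E|\cN(\eps)-\cN(\eps')|\le\eps$, and such that almost surely no component has area exactly $\eps'$. The first condition holds for $\eps'$ close to $\eps$, by dominated convergence. The second excludes only countably many values.

Take $A=\lceil\eps'n/2\rceil$ and a coupling as in \eqref{eq:coupling}. By Lemma \ref{le:donsker}, applied along subsequences, $H_n(A)\to\cN(\eps')$ in probability as $n\to\infty$. The convergence holds in $L^1$, because $H_n(A)\lesssim(\diam\Gamma_n)^2/A$.

We can thus choose $n=n(\eps)$ so large that $\E|H_n(A)-\cN(\eps)|\le2\eps$, that $n/A\asymp1/\eps$, and that \eqref{eq:coupling} holds as $\eps\to0$. The corollary now follows from \eqref{eq:strong}.
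\end{proof}

\section{A similar result for the boundary of the range}\label{sec:bdry}

Let $\partial_n$ be the set of sites visited by time $n$ that have an unvisited neighbour. In the plane, $\E|\partial_n|$ is of order $n/\log^2n$ \cite{Oka}, and a strong law of large numbers holds \cite{DGK}. In dimension at least $4$, the fluctuations are Gaussian \cite{AS}. Our method gives the planar fluctuations.

\begin{theorem}
As $n\to\infty$, $\ \log(n)\big(|\partial_n|/\E|\partial_n|-1\big)\to-4\pi\gamma$ in distribution.
\end{theorem}

\begin{proof}
Take $\Lambda=\Z^2$ and $A=1$, and define $d$ and $D$ as for lattice holes. Let each point of $\partial_n$ share a unit mass equally among its unvisited neighbours, and let $\xi(z)$ be the mass received by $z$. Then $\sum_z\xi(z)=|\partial_n|$.

We have $\xi\le4\cdot\one\{d=1\}$, and $\xi(z)$ depends only on the trace in $B(z,2)$. So (P1)--(P3) hold. Sections \ref{sec:prelim} and \ref{sec:L2} use nothing else about $\xi$. They give a constant $c$ such that $|\partial_n|\log^2(n)/n\to c$ in $L^2$.

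Each lattice hole is adjacent to a point of $\partial_n$, and each such point is adjacent to at most four holes. Hence $c\ge c(1)/4>0$, where $c(1)$ is the constant for lattice holes. The proof of Theorem \ref{th:fluct} now applies unchanged.
\end{proof}

\section{Further discussion}

Since $\gamma$ is not constant, Theorem \ref{th:fluct} shows that the variance bound of Proposition \ref{prop:var} has the right order. The limit law depends neither on the scale $A$ nor on the notion of hole. The lattice is visible only through the constants $c(A)$.

Theorem \ref{th:mean} excludes $5/3$ as an asymptotic exponent, but it does not describe a simulation of a given size. The relative fluctuations decay only like $1/\log(n/A)$, and we have obtained no rate for the convergence $c(A)\to\pi$. A quantitative form of Lemma \ref{le:donsker} would be a first step towards such a rate. Almost sure convergence in Theorem \ref{th:mean} is also left open.

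\end{document}
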